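\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\GG}{\mathfrak G}
\newcommand{\OO}{\mathcal O}
\newcommand{\Real}{\operatorname{Re}}

\title{Necessary and Sufficient Conditions for Limit Laws\\ of Doubly Intermittent Full Branch Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider full branch interval maps with two possibly neutral fixed points and with critical points or singularities. We determine exactly which of them preserve a probability measure equivalent to Lebesgue, and exactly which H\"older observables then have a limit law. This removes both the expansion hypothesis and the restriction on H\"older exponents from the limit theorem of Coates, Luzzatto and Muhammad. Their restriction turns out to be sharp: when it fails, apart from one borderline case, an open and dense set of observables has no limit law under any normalisation.
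\end{abstract}

\section{Introduction}

The aim of this paper is to find \emph{all} the limit laws of H\"older observables of doubly intermittent interval maps. These maps have two full branches, both fixed points may be neutral, and the derivative may vanish or blow up on either side of the discontinuity. Coates, Luzzatto and Muhammad \cite{CLM23} proved central limit theorems and stable laws for them under an expansion condition on the map and a lower bound on the H\"older exponents of the observable. They asked whether this bound is needed and what holds without it. We answer both questions, and we replace each of the two hypotheses by a necessary and sufficient condition.

Section~\ref{sec:maps} defines the maps, Section~\ref{sec:results} states the results, and Section~\ref{sec:lit} gives examples and discusses earlier work. In Section~\ref{sec:outline} we deduce the theorems from five propositions. The two which concern the induced map are proved in Section~\ref{sec:induced}, and the three which concern observables in Section~\ref{sec:stat}.

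\subsection{Full Branch Maps}\label{sec:maps}

Let $I=[-1,1]$. We consider maps $g:I\setminus\{0\}\to I$ with the following properties.
\begin{description}
\item[(A0)] The branches $g_-:(-1,0)\to(-1,1)$ and $g_+:(0,1)\to(-1,1)$ are increasing $C^2$ diffeomorphisms without fixed points, and $g(\pm1)=\pm1$.
\item[(A1)] There are $\ell_i\ge0$ and $k_i,a_i,b_i>0$ such that, as $s\downarrow0$,
\begin{align*}
g(-1+s)-(-1+s)&\sim b_1s^{1+\ell_1}, & g'(-s)&\sim a_1k_1s^{k_1-1},\\
(1-s)-g(1-s)&\sim b_2s^{1+\ell_2}, & g'(s)&\sim a_2k_2s^{k_2-1}.
\end{align*}
Near $0$ we have $g''(x)/g'(x)=O(1/|x|)$. At distance $s$ from the fixed point with exponent $\ell_i$ we have $g''=O(s^{\ell_i-1})$ if $\ell_i>0$, and $g''=O(1)$ if $\ell_i=0$.
\end{description}
Condition (A1) is an asymptotic version of the explicit local formulas of \cite{CLM23}, together with the second derivative bounds used there. Following that paper, we put
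\[
\beta_1=k_2\ell_1,\qquad \beta_2=k_1\ell_2,\qquad \beta=\max\{\beta_1,\beta_2\},
\]
and define, for $n\ge1$, the intervals
\[
\Delta_0^-=g_-^{-1}(0,1),\quad \Delta_0^+=g_+^{-1}(-1,0),\quad
\Delta_n^\pm=g_\pm^{-1}(\Delta_{n-1}^\pm),\quad \delta_n^\pm=g_\pm^{-1}(\Delta_{n-1}^\mp).
\]
The $\Delta_n^\pm$ accumulate at $\pm1$. The $\delta_n^\pm$ partition $\Delta_0^\pm$ (mod $0$) and accumulate at $0$. The first return map $F$ to $Y=\Delta_0^-\cup\Delta_0^+$ equals $g^n$ on $\delta_n^\pm$ and maps this interval onto $\Delta_0^\mp$.

The class $\mathfrak F$ of \cite{CLM23} is defined by $\beta<1$ and a further condition (A2), which requires $F'>\lambda>1$ on the first few $\delta_n^\pm$. In its place we use
\begin{description}
\item[(R)] If $x\in(-1,1)$, $q\geq1$ and $g^q(x)=x$, then $(g^q)'(x)>1$,
\end{description}
and we set
\[
\GG=\{g \text{ satisfying (A0), (A1), (R) and } \beta<1\}.
\]

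\begin{rem}[Notation]
We write $u\lesssim v$ for $u=O(v)$, and $u\approx v$ if also $v\lesssim u$. Lebesgue measure is denoted by $|\cdot|$, and convergence in distribution by $\Rightarrow$. A positive function $U$ is regularly varying of index $\gamma$ if $U(su)/U(u)\to s^\gamma$ as $u\to\infty$ for all $s>0$, and slowly varying if $\gamma=0$.
\end{rem}

\subsection{Statement of Results}\label{sec:results}

We first show that $\GG$ is the largest class with an invariant measure of the required kind.

\begin{thm}\label{thm:A}
A map satisfying (A0) and (A1) preserves a probability measure $\mu$ equivalent to Lebesgue if and only if it belongs to $\GG$. In that case $\mu$ is unique and ergodic, and its density $h$ is Lipschitz and bounded away from $0$ on each of $\Delta_0^\pm$.
\end{thm}

In particular $\mathfrak F\subset\GG$, by \cite[Theorem B]{CLM23}. The inclusion is strict. Conjugating by a diffeomorphism supported in $\delta_1^+$ preserves $\GG$, but can make $F'$ arbitrarily small at a point of $\delta_1^+$.

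Now fix $g\in\GG$. An \emph{observable} is a real function $\varphi$ with $\int\varphi\,d\mu=0$ which is H\"older continuous, with any exponent, on $[-1,0)$ and on $(0,1]$. Let $S_n\varphi=\sum_{j<n}\varphi\circ g^j$. We say that $\varphi$ \emph{has a limit law} if there are $A_n\in\mathbb R$ and $B_n\to\infty$ such that $(S_n\varphi-A_n)/B_n$ converges in distribution, with respect to $\mu$, to a non-constant random variable. A \emph{coboundary} is a function $\chi\circ g-\chi$ with $\chi$ measurable.

Let $\Psi$ be the sum of $\varphi$ over a single passage near a fixed point:
\[
\Psi=S_n\varphi\ \text{ on }\delta_n^\pm,\qquad \Psi=0\ \text{ outside }Y.
\]
Put
\[
T_\pm(u)=\mu(\pm\Psi>u),\qquad T=T_++T_-,\qquad V(u)=\int_{\{|\Psi|\le u\}}\Psi^2\,d\mu .
\]
For $\alpha\in(1,2)$ and $p\in[0,1]$, let $W_{\alpha,p}$ be the stable law with characteristic function
$\exp\{-\Gamma(1-\alpha)[p(-it)^\alpha+(1-p)(it)^\alpha]\}$. Our main result is the following.

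\begin{thm}\label{thm:B}
Let $g\in\GG$ and let $\varphi$ be any observable.
\begin{enumerate}
\item If $V$ is bounded, then $S_n\varphi/\sqrt n\Rightarrow\mathcal N(0,\sigma^2)$, where $\sigma=0$ exactly when $\varphi$ is a coboundary.
\item If $V$ is unbounded and slowly varying, then $S_n\varphi/B_n\Rightarrow\mathcal N(0,1)$, where $B_n\to\infty$ satisfies $nV(B_n)\sim B_n^2$.
\item If $T$ is regularly varying of index $-\alpha\in(-2,-1)$ and $T_+/T\to p$, then $S_n\varphi/B_n\Rightarrow W_{\alpha,p}$, where $nT(B_n)\to1$.
\item In every other case $\varphi$ has no limit law.
\end{enumerate}
Suppose moreover that $V$ is unbounded, and let $X_1,X_2,\dots$ be independent copies of $\Psi$. For any $n_j,B_j\to\infty$, the sequence $S_{n_j}\varphi/B_j$ converges in distribution if and only if $(X_1+\dots+X_{n_j})/B_j$ does, and the limits agree.
\end{thm}

\begin{rem}
The criterion is local. Changing $\varphi$ away from $\pm1$ changes $\Psi$ by a bounded function. Also, $\Psi$ is large only near $0$, so $\mu$ enters the asymptotics of $T_\pm$ only through the two numbers $h(0^\pm)$.
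\end{rem}

The criterion can often be read off directly from $\varphi$. Given $\theta\in[1/2,1)$, put
\begin{equation}\label{eq:d}
d_1=\frac{k_2a_2^{-\theta/k_2}}{b_1\theta}\lim_{s\downarrow0}s^{\theta/k_2-\ell_1}\varphi(-1+s),\qquad
d_2=\frac{k_1a_1^{-\theta/k_1}}{b_2\theta}\lim_{s\downarrow0}s^{\theta/k_1-\ell_2}\varphi(1-s),
\end{equation}
whenever these limits exist and are finite.

\begin{thm}\label{thm:C}
Let $g\in\GG$ and let $\varphi$ be an observable.
\begin{enumerate}
\item $S_n\varphi/\sqrt n$ converges to a (possibly degenerate) normal law if
\begin{equation}\label{eq:test}
\int_0^1\varphi(-1+s)^2s^{1/k_2-2\ell_1-1}\,ds+\int_0^1\varphi(1-s)^2s^{1/k_1-2\ell_2-1}\,ds<\infty .
\end{equation}
If $\varphi$ is monotone near $-1$ and near $1$, then \eqref{eq:test} is also necessary.
\item Suppose that for some $\theta=1/\alpha\in[1/2,1)$ the numbers $d_1,d_2$ exist and are not both zero. Let $K=h(0^+)|d_1|^\alpha+h(0^-)|d_2|^\alpha$, and let $pK$ be the sum of those terms for which $d_i>0$. Then
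\[
\frac{S_n\varphi}{\sqrt{Kn\log n}}\Rightarrow\mathcal N(0,1)\ \text{ if }\theta=\tfrac12,\qquad
\frac{S_n\varphi}{(Kn)^\theta}\Rightarrow W_{\alpha,p}\ \text{ if }\theta>\tfrac12 .
\]
\end{enumerate}
\end{thm}

We now turn to the question of \cite{CLM23}. Fix $\nu_1,\nu_2\in(0,1]$ and two real numbers. Let $\OO$ be the set of observables which take these two values at $-1$ and $1$, and which are $\nu_1$-H\"older on $[-1,0]$ and $\nu_2$-H\"older on $[0,1]$. It is complete for the corresponding H\"older norm $\|\cdot\|$. Let $\beta_\varphi$ be the largest of $0$, of $\beta_1$ if $\varphi(-1)\ne0$, and of $\beta_2$ if $\varphi(1)\neq0$. This number is the same for all $\varphi\in\OO$. Put
\[
\theta_0=\max\{\beta_\varphi,\ 1/2\},\qquad \theta_1=\max\{\beta_1-k_2\nu_1,\ \beta_2-k_1\nu_2\}.
\]
Theorem E of \cite{CLM23} assumes $g\in\mathfrak F$ and $\theta_1<\theta_0$, and its conclusion is:
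\begin{itemize}
\item[$(\star)$] According as $\beta_\varphi$ is less than, equal to or greater than $1/2$, the sums $S_n\varphi$ divided by $\sqrt n$, $\sqrt{n\log n}$ or $n^{\beta_\varphi}$ converge in distribution. The limit is normal in the first two cases and stable of index $1/\beta_\varphi$ in the third.
\end{itemize}

\begin{thm}\label{thm:D}
Let $g\in\GG$. Then $(\star)$ holds for all $\varphi\in\OO$ if and only if $\theta_1<\theta_0$. In the remaining cases we have the following.
\begin{enumerate}
\item If $\theta_1=\theta_0=1/2$, every $\varphi\in\OO$ which is not a coboundary has a normal limit law. For some of them neither $S_n\varphi/\sqrt n$ nor $S_n\varphi/\sqrt{n\log n}$ converges.
\item If $\theta_1\ge\theta_0$ and $\theta_1>1/2$, there is an open and dense subset of $\OO$ whose elements have no limit law and do not satisfy $(\star)$.
\end{enumerate}
\end{thm}

Finally we identify the laws which occur beyond the threshold. Let $\OO_0$ be the closure in $\OO$ of the observables which are constant near $-1$ and near $1$.

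\begin{thm}\label{thm:E}
Let $g\in\GG$ and $\theta_1>\theta_0$.
\begin{enumerate}
\item Up to translation and scaling, the limit laws of elements of $\OO$ are exactly the stable laws, of arbitrary skewness, whose index satisfies $\theta_0\le1/\alpha\le\theta_1$. Here $\alpha=2$ means the normal law.
\item Let $\theta\in(\theta_0,\theta_1)$. For a residual set of $\varphi\in\OO_0$, the subsequential limits of $S_n\varphi/n^\theta$ are exactly all the infinitely divisible laws.
\end{enumerate}
\end{thm}

\subsection{Examples and Literature Review}\label{sec:lit}

The basic examples are the maps of Liverani, Saussol and Vaienti \cite{LSV99}, for which $\ell_1=\gamma\in(0,1)$, $\ell_2=0$ and $k_1=k_2=1$. Gou\"ezel \cite{Gou04} proved that a limit law holds when a sufficiently regular induced observable lies in a domain of attraction, and deduced $(\star)$ for these maps under a lower bound on the H\"older exponent. His theorems are the tool used in \cite{CLM23}, and items 1--3 of Theorem~\ref{thm:B} are statements of the same type. What is new in Theorem~\ref{thm:B}, apart from the class of maps, is the converse and the statement about subsequences. Theorems~\ref{thm:D} and~\ref{thm:E} seem to be new even for these examples. For instance, if $\nu<\gamma-1/2$, an open and dense set of the $\nu$-H\"older observables vanishing at the fixed points has no limit law.

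In the presence of singularities the threshold also matters for smooth observables. The maps of Pikovsky \cite{Pik91} are odd, preserve Lebesgue measure, and have $\ell_i=\gamma-1$ and $k_i=1/\gamma$, where $\gamma>1$. Their limit theorems were studied in \cite{CHMV10}, again under a lower bound on the H\"older exponent. The polynomial $\varphi(x)=x(1-x^2)$ satisfies $\theta_1<\theta_0$ only if $\gamma<4$. Theorem~\ref{thm:C} gives the normalisation $\sqrt{n\log n}$ for $\gamma=4$, and a symmetric stable law of index $\gamma/(\gamma-2)$ for $\gamma>4$. More generally, Theorem~\ref{thm:C} covers every observable which is analytic at $\pm1$, for every $g\in\GG$.

The closest precedent for the converse in Theorem~\ref{thm:B} is Gou\"ezel's characterisation of limit laws for Gibbs--Markov maps \cite{Gou10}, from which we take the idea of comparing with independent sums. His theorem for Gibbs--Markov maps applies to our induced map but not to $g$. To pass between the two we use an estimate on characteristic functions which is uniform in time. An estimate of this kind was obtained by operator renewal theory in \cite[Section 2]{Gou04}, assuming a particular asymptotic form of the leading eigenvalue. We need no such assumption, and we use a telescoping identity instead. Theorem~\ref{thm:A} relies on Ma\~n\'e's hyperbolicity theorem \cite{Man85}. The second part of Theorem~\ref{thm:E} is modelled on Doeblin's universal laws \cite[XVII.9]{Fel71} and on Voln\'y's category argument for observables without H\"older regularity \cite{Vol90}.

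Other work goes in different directions. Semistable limits caused by oscillations of the map appear in \cite{CHT21}, and slowly varying corrections to doubly intermittent maps in \cite{MS22}. For functional and local limit theorems see \cite{MZ15,MPT26}, for skew products see \cite{LR26}, and for the infinite measure regime $\beta\ge1$ see \cite{CL24}. We do not address these questions.

\section{Overview of the proof}\label{sec:outline}

The argument has three steps: expansion of the induced map, a uniform estimate for characteristic functions, and a description of the functions $\Psi$ which can occur. In this section we state the propositions for each step and prove the theorems from them.

\subsection{The induced map}

For $n\ge0$, let $Y_n^\pm$ be the open interval which equals $\bigcup_{j>n}\delta_j^\pm$ up to countably many points, and let $Y_n=Y_n^-\cup Y_n^+$. The first proposition is essentially contained in \cite[Section 3]{CLM23}. We include a proof because our hypotheses are weaker.

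\begin{prop}\label{prop:est}
Assume (A0) and (A1). There are $c,C>0$ such that the following hold.
\begin{enumerate}
\item[(a)] If $\ell_1>0$, then $1+x\sim(\ell_1b_1n)^{-1/\ell_1}$ uniformly for $x\in\Delta_n^-$, and $|\Delta_n^-|\approx n^{-1-1/\ell_1}$, $|\delta_n^+|\approx n^{-1-1/\beta_1}$. If $\ell_1=0$, then $|\Delta_n^-|$ and $|Y_n^+|$ decay exponentially. The symmetric statements hold for $\Delta_n^+,\delta_n^-,Y_n^-$.
\item[(b)] $\min\{|\delta_{n+1}^\pm|,|Y_{n+1}^\pm|\}\ge c|Y_n^\pm|/(n+1)$ for all $n\ge0$.
\item[(c)] For $x,y\in\delta_n^\pm$ and $0\le j\le n$, both $|g^jx-g^jy|$ and $|\log F'(x)-\log F'(y)|$ are at most $C|Fx-Fy|$.
\end{enumerate}
\end{prop}

\begin{prop}\label{prop:exp}
Assume (A0) and (A1).
\begin{enumerate}
\item[(a)] If (R) holds, there are $c>0$ and $\lambda>1$ with $(F^n)'\ge c\lambda^n$ for all $n$.
\item[(b)] The density of any invariant probability measure equivalent to Lebesgue is essentially bounded away from $0$ on compact subsets of $(-1,1)$.
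\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $g\in\GG$ and write $\Delta=\Delta_0^-$. The first return map to $\Delta$ is $G=F^2$. It has full branches on the intervals $\delta_{i,j}=\delta_i^-\cap F^{-1}\delta_j^+$, with return time $\tau=i+j$. By Proposition~\ref{prop:est} we have $|\delta_{i,j}|\approx|\delta_i^-||\delta_j^+|$, so $\beta<1$ gives
\begin{equation}\label{eq:ij}
\sum_{i,j}ij\,|\delta_{i,j}|<\infty .
\end{equation}
By Propositions~\ref{prop:est}(c) and~\ref{prop:exp}(a), we have $|\log G'(x)-\log G'(y)|\lesssim|Gx-Gy|$ on each branch, and an iterate of $G$ is uniformly expanding. We use two standard facts about such Gibbs--Markov maps \cite{AD01,Gou10}. First, $G$ has an ergodic invariant probability $\hat\mu$ with Lipschitz density bounded away from $0$. Second, its transfer operator $L$ with respect to $\hat\mu$, acting on $C^\nu(\Delta)$ with $0<\nu\le1$, has a simple eigenvalue $1$ and the rest of its spectrum in a smaller disc. With $m_0=1/\int\tau\,d\hat\mu$, the formula
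\begin{equation}\label{eq:kac}
\int v\,d\mu=m_0\int_\Delta\sum_{j<\tau}v\circ g^j\,d\hat\mu
\end{equation}
defines an ergodic absolutely continuous invariant probability for $g$. It is equivalent to Lebesgue because $g^2$ maps $\Delta$ diffeomorphically onto $(-1,1)$, and hence it is unique. Since $Fx$ is the only visit of $x\in\Delta$ to $\Delta_0^+$ before time $\tau$,
\begin{equation}\label{eq:push}
\mu|_\Delta=m_0\hat\mu,\qquad \mu|_{\Delta_0^+}=F_*(\mu|_\Delta).
\end{equation}
So on $\Delta_0^+$ the density is a sum of functions with uniformly Lipschitz logarithms, and it has the stated properties.

Conversely, let $\mu$ be an invariant probability equivalent to Lebesgue. Since $g^{-1}\Delta_n^-=\Delta_{n+1}^-\cup\delta_{n+1}^+$, invariance and Proposition~\ref{prop:exp}(b) give $\mu(\Delta_n^-)\ge\mu(Y_n^+)\gtrsim|Y_n^+|$. The left side is summable, so $\beta_1<1$. In the same way $\beta_2<1$.

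Suppose that (R) fails at a point $p$ of period $q$. Let $\psi$ be the inverse branch of $g^q$ fixing $p$, and let $\tilde\psi$ be another one. For $x>p$ close to $p$,
\[
\mu[p,x]\ge\mu[p,\psi x]+\mu(\tilde\psi[p,x])\ge\mu[p,\psi x]+c(x-p).
\]
Hence $\psi x<x$ and, by iteration, the positive numbers $s_n=\psi^nx-p$ are summable. But $\psi$ is $C^2$ and $\psi'(p)\ge1$, so $s_{n+1}\ge s_n(1-Cs_n)$. Summability then implies $\inf s_n>0$, a contradiction.
\end{proof}

\subsection{Characteristic functions}

From now on in this section $g\in\GG$. Since $|\Psi|\le n\|\varphi\|_\infty$ on $\delta_n^\pm$, we have $\Psi\in L^q(\mu)$ for some $q>1$. By \eqref{eq:kac} and \eqref{eq:push}, $\int\Psi\,d\mu=0$. Put
\[
\widehat S_n(t)=\int e^{itS_n\varphi}\,d\mu,\qquad \kappa(t)=\int(e^{it\Psi}-1)\,d\mu .
\]

\begin{prop}\label{prop:char}
For small $t\neq0$ there is $z(t)\in\mathbb C$ with $\Real z(t)\le0$ such that, as $t\to0$,
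\begin{equation}\label{eq:unif}
\sup_{n\ge0}\big|\widehat S_n(t)-e^{nz(t)}\big|\to0\qquad\text{and}\qquad z(t)=(1+o(1))\kappa(t)+O(t^2).
\end{equation}
If $\Psi\in L^2$, then $z(t)=-\sigma^2t^2/2+o(t^2)$ for some $\sigma\ge0$, and $\sigma=0$ only if $\varphi$ is a coboundary.
\end{prop}

We need two classical facts about independent copies $X_i$ of a centred variable $\Psi\notin L^2$. Given $n_j,B_j\to\infty$, write $\kappa_j(t)=n_j\kappa(t/B_j)$.
\begin{itemize}
\item[(P1)] The following are equivalent \cite[XVII.1]{Fel71}: the sums $(X_1+\dots+X_{n_j})/B_j$ converge in distribution; the compound Poisson laws with characteristic functions $e^{\kappa_j}$ converge; $\kappa_j$ converges pointwise to a continuous function $\kappa_\infty$. The last convergence is then locally uniform, and both limit laws are infinitely divisible with characteristic function $e^{\kappa_\infty}$.
\item[(P2)] If $\Psi\in L^q$ for some $q>1$, the sums $X_1+\dots+X_n$ have a limit law exactly in cases 2 and 3 of Theorem~\ref{thm:B}, with the normalisations and limits stated there \cite[XVII.5]{Fel71}. In these cases $\Psi\in L^r$ for all $r<2$ and all $r<\alpha$ respectively.
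\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Item 1 follows from Proposition~\ref{prop:char}, since $S_n\varphi/\sqrt n\to0$ in probability for a coboundary. So assume $\Psi\notin L^2$. Fatou's lemma gives $-\Real\kappa(t)/t^2\to\infty$, and hence $z(t)\sim\kappa(t)$.

\emph{Comparison with independent sums.} If $\kappa_j\to\kappa_\infty$ as in (P1), then $\widehat S_{n_j}(t/B_j)\to e^{\kappa_\infty(t)}$ by \eqref{eq:unif}. Conversely, suppose that $S_{n_j}\varphi/B_j\Rightarrow W$, and let $0<\eta<1/2$. There is $t_0>0$ such that $|\widehat S_{n_j}(t/B_j)-1|<\eta/4$ for $|t|\le t_0$ and all large $j$. If $|\kappa_j(t)|=\eta$ for such a $t$, then \eqref{eq:unif} gives
\[
|\widehat S_{n_j}(t/B_j)-1|=|e^{\kappa_j(t)}-1|+o(1)\ge\eta/2+o(1),
\]
which is impossible for large $j$. As $\kappa_j$ is continuous and vanishes at $0$, we get $|\kappa_j|<\eta$ on $[-t_0,t_0]$ for large $j$. The laws with characteristic functions $e^{\kappa_j}$ are therefore tight. By the first implication, all their limit points equal $W$. With (P1) this proves the last assertion of the theorem. Items 2 and 3 now follow from (P2).

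\emph{Removing the centring.} Suppose that $(S_n\varphi-A_n)/B_n\Rightarrow W$, with $W$ non-constant. By \eqref{eq:unif}, $\widehat S_{2n}(t/B_n)-\widehat S_n(t/B_n)^2\to0$. So $(S_{2n}\varphi-2A_n)/B_n$ converges to the sum of two independent copies of $W$. By convergence of types, there are $\gamma>0$ and $a\in\mathbb R$ with
\[
B_{2n}/B_n\to\gamma,\qquad (A_{2n}-2A_n)/B_n\to a .
\]
Choose $1<r<q\le2$ with $\Psi\in L^q$. Then $\kappa(t)=O(|t|^q)$, so $S_n\varphi/n^{1/r}\to0$ in probability. Since $W$ is non-constant, both $B_n$ and $A_n$ are $o(n^{1/r})$. In particular $\gamma<2$ and $A_n/n\to0$. Telescoping and dominated convergence give
\[
\frac{A_n}{B_n}=-\sum_{j\ge0}2^{-j-1}\,\frac{A_{2^{j+1}n}-2A_{2^jn}}{B_{2^jn}}\,\frac{B_{2^jn}}{B_n}\longrightarrow-\frac a{2-\gamma}.
\]
Thus $S_n\varphi/B_n$ has a non-constant limit, and so does $(X_1+\dots+X_n)/B_n$. By (P2) we are in case 2 or 3. This proves item 4.
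\end{proof}

\subsection{Distribution of induced observables}

The next proposition estimates $\Psi$ in terms of $\varphi$.

\begin{prop}\label{prop:size}
\begin{enumerate}
\item[(a)] If $\varphi$ is an element of $\OO$ or a difference of two, then $|\Psi(x)|\le C\|\varphi\|\,|x|^{-\max\{\theta_0,\theta_1\}}$, with $C$ independent of $\varphi$.
\item[(b)] If $d_1$ in \eqref{eq:d} exists, then $x^\theta\Psi(x)\to d_1$ as $x\downarrow0$. If $d_2$ exists, then $|x|^\theta\Psi(x)\to d_2$ as $x\uparrow0$.
\item[(c)] Condition \eqref{eq:test} implies $\Psi\in L^2$. The converse holds if $\varphi$ is monotone near $-1$ and near $1$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
If $\Psi\notin L^2$, then $n\kappa(1/\sqrt n)$ is unbounded, so $S_n\varphi/\sqrt n$ does not converge, by Theorem~\ref{thm:B} and (P1). Item 1 therefore follows from Proposition~\ref{prop:size}(c). In item 2, Proposition~\ref{prop:size}(b) gives $T(u)\sim Ku^{-\alpha}$ and $T_+/T\to p$. For $\alpha=2$ the identity
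\begin{equation}\label{eq:V}
V(u)=2\int_0^usT(s)\,ds-u^2T(u)
\end{equation}
gives $V(u)\sim2K\log u$. In both cases Theorem~\ref{thm:B} applies.
\end{proof}

We next show that the growth allowed by Proposition~\ref{prop:size}(a) can be realised with an essentially arbitrary profile. Assume $\theta_1\ge\theta_0$. After conjugating by $x\mapsto-x$ if necessary, we have $\theta_1=\beta_1-k_2\nu_1$. Then $\beta_1>\beta_\varphi$, so all elements of $\OO$ vanish at $-1$. For $f\in C^2(0,1)$ vanishing outside $Y_2^+$, put
\[
\|f\|_*=\max_{r=0,1,2}\ \sup_x\,x^{\theta_1+r}|f^{(r)}(x)|,
\]
and extend $f$ by zero to $I$.

\begin{prop}\label{prop:real}
In this setting there is a linear map $f\mapsto\varphi_f$, defined for $\|f\|_*<\infty$, such that $\OO+\varphi_f=\OO$ and $\|\varphi_f\|\le C\|f\|_*$, and such that the function $\Psi$ associated with $\varphi_f$ is $f+O(1)$. The observable $\varphi_f$ vanishes near $1$, and it vanishes near $-1$ if $f$ vanishes near $0$.
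\end{prop}

In particular, let $\varphi_0\in\OO$ be constant near $\pm1$. Then by Proposition~\ref{prop:size}(b) the observable $\varphi_0+\varphi_f$ satisfies
\begin{equation}\label{eq:model}
\Psi=f+O(1)\ \text{ on }\Delta_0^+,\qquad |x|^{\theta_0}\Psi(x)\text{ has a finite limit as }x\uparrow0 .
\end{equation}

We will twice use functions $f$ made of widely separated bumps. Let $1/2<\theta\le\theta_1$ and $\omega\in C^2_c(0,\infty)$, and choose signs $\eps_j=\pm1$. Take $n_1$ large and $n_{j+1}=n_j^2$, and put
\begin{equation}\label{eq:bumps}
f=\sum_jf_j,\qquad f_j(x)=\eps_jn_j^\theta\,\omega(n_jx).
\end{equation}
The supports are disjoint, so $\|f\|_*\le C_\omega n_1^{\theta-\theta_1}$. Let $m(u)=\min\{|u|,u^2\}$. A change of variables gives
\[
n_j\int m(f_i/n_j^\theta)\,d\mu\lesssim\min\{(n_i/n_j)^{2\theta-1},\ (n_j/n_i)^{1-\theta}\},
\]
and the sum of these bounds over $i\ne j$ tends to $0$ as $j\to\infty$. Since $m(u+v)\le4m(u)+4m(v)$ and $2\theta>1$, it follows that for every bounded function $w$,
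\begin{equation}\label{eq:sparse}
n_j\int m\big((f-f_j+w)/n_j^\theta\big)\,d\mu\to0 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Let $\theta_1<\theta_0$ and $\varphi\in\OO$. If $\beta_\varphi<1/2$, then \eqref{eq:test} holds. Otherwise take $\theta=\beta_\varphi$ in \eqref{eq:d}. Then $d_i=0$ if $\beta_i\neq\theta$, and $d_i$ is a positive multiple of the value of $\varphi$ at the corresponding fixed point if $\beta_i=\theta$. In both cases Theorem~\ref{thm:C} gives $(\star)$. It remains to prove items 1 and 2.

\emph{Item 1.} Proposition~\ref{prop:size}(a) gives $T(u)\lesssim u^{-2}$, so $V(2u)-V(u)$ is bounded. The monotone function $V$ is therefore bounded or slowly varying, and Theorem~\ref{thm:B} gives the first claim. For the second, let $\eta(v)=2+\sin\log\log v$, which is slowly varying, and take $f(x)=x^{-1/2}\eta(|\log x|)$ near $0$. By \eqref{eq:model}, the observable $\varphi_0+\varphi_f$ has
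\[
T(u)\sim U(\log u)\,u^{-2},\qquad\text{where } U=K_0+h(0^+)\eta^2\text{ for some }K_0\ge0 .
\]
By \eqref{eq:V} and Karamata's theorem, $V(u)\sim2U(\log u)\log u$. So we are in case 2 of Theorem~\ref{thm:B}, with $B_n^2\sim U(\log n)\,n\log n$. The claim follows because $U(\log n)$ oscillates between two different positive numbers.

\emph{Item 2.} Put $\theta=\theta_1$ and $\alpha=1/\theta$. For a real function $v$ on $Y$ let
\[
Q_n(v;t)=n\int_Y\big(1-\cos(tv/n^\theta)\big)\,d\mu .
\]
Since $2(1-\cos u)=|e^{iu}-1|^2$, the quantity $Q_n(v;t)^{1/2}$ is subadditive in $v$. If $|v(x)|\le M|x|^{-\theta}$, then
\[
Q_n(v;t)\lesssim\int_0^\infty\min\{1,M^2t^2s^{-2\theta}\}\,ds\lesssim(M|t|)^\alpha .
\]
So by Proposition~\ref{prop:size}(a), $Q_n(\Psi;t)$ is bounded in $n$ and continuous in $\varphi$ uniformly in $n$. Hence the set
\[
\mathcal C=\{\varphi\in\OO:\ Q_n(\Psi;t)-|t|^\alpha Q_n(\Psi;1)\to0\text{ for every }t\}
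\]
is closed.

We check that $\mathcal C$ contains every $\varphi$ which has a limit law or satisfies $(\star)$. If $\Psi\in L^q$ for some $q>\alpha$, then $Q_n(\Psi;t)\to0$. As $T(u)\lesssim u^{-\alpha}$, this covers cases 1--3 of Theorem~\ref{thm:B}, except case 3 with index exactly $\alpha$. In that case $n\Real\kappa(t/B_n)\to-c|t|^\alpha$ locally uniformly, with $c>0$, and $B_{n+1}/B_n\to1$. Thus $\Real\kappa(ts)/\Real\kappa(s)\to|t|^\alpha$ as $s\downarrow0$, and again $\varphi\in\mathcal C$. Finally, if $\Psi\notin L^2$ and $(\star)$ holds with a degenerate limit, then $S_n\varphi/n^\theta$ converges to a constant. So $Q_n(\Psi;t)\to0$ by Theorem~\ref{thm:B} and (P1).

It remains to show that $\mathcal C$ has empty interior. Let $\varphi\in\mathcal C$ and $\varphi'=\varphi+\varphi_f$, with $f$ as in \eqref{eq:bumps} and $\omega\not\equiv0$. Multiplying $\omega$ by a small constant makes $\varphi'$ as close to $\varphi$ as we wish. The functions $w_j(s)=n_j^{-\theta}\Psi(s/n_j)$ are uniformly bounded on the support of $\omega$. Choose the signs so that $\eps_j\int w_j(s)\omega(s)h(s/n_j)\,ds\ge0$, and put
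\[
D_j(t)=Q_{n_j}(\Psi+f_j;t)-Q_{n_j}(\Psi;t)=\int\big[\cos(tw_j)-\cos(tw_j+t\eps_j\omega)\big]h(s/n_j)\,ds .
\]
The integrand is bounded and vanishes outside the support of $\omega$. This and Taylor's formula give $c,C>0$ with
\begin{equation}\label{eq:Dj}
|D_j(t)|\le C\quad\text{and}\quad D_j(t)\ge ct^2-Ct^4\qquad\text{for all }j,t.
\end{equation}
By \eqref{eq:sparse} and subadditivity, the function $\Psi'$ associated with $\varphi'$ satisfies $Q_{n_j}(\Psi';t)=Q_{n_j}(\Psi;t)+D_j(t)+o(1)$. If $\varphi'\in\mathcal C$, then $D_j(t)-|t|^\alpha D_j(1)\to0$ for every $t$. Taking $t$ large in the first bound of \eqref{eq:Dj} shows that $D_j(1)\to0$. Then $D_j(t)\to0$ for every $t$, contradicting the second bound. So $\varphi'\notin\mathcal C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:E}]
\emph{Item 1.} By Theorem~\ref{thm:B} and convergence of types, any limit law is stable of some index $\alpha\le2$. The bound $T(u)\lesssim u^{-1/\theta_1}$ gives $1/\alpha\le\theta_1$. If $\theta_0>1/2$, then $\varphi$ is non-zero at a fixed point with $\beta_i=\theta_0$. Proposition~\ref{prop:size}(b) then shows that $\Psi\notin L^{1/\theta_0}$, so $1/\alpha\ge\theta_0$ by (P2).

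We realise these laws by observables $\varphi_0+\varphi_f$, using \eqref{eq:model}. If $\theta_0=1/2$, the choice $f=x^{-1/2}$ near $0$ gives the normal law. Now let $\theta\in[\theta_0,\theta_1]$ with $\theta>1/2$, and let $a\in[-1,1]$. Near $0$ take
\[
f(x)=A(x)\,w(\log^2x),\qquad A(x)=x^{-\theta}|\log x|^\gamma,\qquad w(r)=a+\cos2\pi r,
\]
with $\gamma=-2$ if $\theta=\theta_1$ and $\gamma=1$ otherwise. Each derivative costs at most a factor $C|\log x|/x$, so $\|f\|_*<\infty$. For large $u$, let $x_u$ be the small solution of $A(x_u)=u$. It is regularly varying of index $-1/\theta$, and $u^{-1/\theta_0}=o(x_u)$. We have $\{|f|>u\}\subset(0,Cx_u)$ and, locally uniformly in $s>0$,
\[
f(sx_u)/u=s^{-\theta}w(r_u(s))+o(1),\qquad r_u(s)=(\log x_u+\log s)^2 .
\]
By the Riemann--Lebesgue lemma in the variable $\log s$, we have $\int_Je^{2\pi ikr_u(s)}ds\to0$ for every integer $k\ne0$ and every compact interval $J\subset(0,\infty)$. So $(s,\,r_u(s)\bmod1)$ equidistributes, and
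\[
\frac{|\{\pm f>u\}|}{x_u}\to\int_0^1\big|\{s>0:\pm s^{-\theta}w(r)>1\}\big|\,dr=\int_0^1\max\{\pm w(r),0\}^{1/\theta}\,dr=:c_\pm .
\]
By \eqref{eq:model} and regular variation, $T_\pm(u)/x_u\to h(0^+)c_\pm$. Theorem~\ref{thm:B} gives the limit $W_{1/\theta,p}$ with $p=c_+/(c_++c_-)$. As $a$ runs through $[-1,1]$, $p$ takes every value in $[0,1]$.

\emph{Item 2.} All subsequential limits are infinitely divisible, by Theorem~\ref{thm:B} and (P1). Let $\Xi(u)=e^{iu}-1-iu$, so that $|\Xi|\le2m$ and $\kappa(t)=\int\Xi(t\Psi)\,d\mu$. Consider $\varphi=\varphi_0+\varphi_f$, with $f$ as in \eqref{eq:bumps} and all $\eps_j=1$. Since $\theta<\theta_1$, the series for $f$ converges in $\|\cdot\|_*$. Thus $\varphi\in\OO_0$, and $\varphi\to\varphi_0$ as $n_1\to\infty$. We claim that
\begin{equation}\label{eq:cp}
n_j\kappa(t/n_j^\theta)\to h(0^+)\int_0^\infty\Xi(t\omega(s))\,ds .
\end{equation}
By \eqref{eq:model}, the support of $f_j$ contributes the right side in the limit. The rest of $\Delta_0^+$ contributes $o(1)$ by \eqref{eq:sparse}. On $\Delta_0^-$ we have $\Psi\in L^q$ for $1/\theta<q<1/\theta_0$, so the contribution is $O(n_j^{1-q\theta})=o(1)$. This proves \eqref{eq:cp}. By \eqref{eq:unif}, $S_{n_j}\varphi/n_j^\theta$ converges to the law $P_\omega$ whose characteristic exponent is the right side of \eqref{eq:cp}.

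The laws $P_\omega$ are dense among the infinitely divisible laws. Indeed, approximating step functions in $L^1$ yields all exponents of the form $\sum_i\lambda_i\Xi(tu_i)$, with finitely many $\lambda_i>0$ and $u_i\in\mathbb R$. Since $\lambda\Xi(ta/\lambda)\to-ita$ as $\lambda\downarrow0$, we also obtain all translates of these laws, and such translates are dense \cite[XVII.1]{Fel71}.

Choose a dense sequence $P_1,P_2,\dots$ among the $P_\omega$. For $i,k\geq1$, consider the set of $\varphi\in\OO_0$ for which the law of $S_n\varphi/n^\theta$ is at L\'evy distance less than $1/k$ from $P_i$ for some $n\ge k$. It is open, and we have just shown that it is dense. The intersection of these sets is the required residual set.
\end{proof}

\section{The Induced Map}\label{sec:induced}

Here we prove Propositions~\ref{prop:est} and~\ref{prop:exp}. We assume only (A0) and (A1) unless we say otherwise. The main point is that the first return map to a small neighbourhood of $0$ is \emph{always} expanding. Condition (R) is needed only for orbits which avoid that neighbourhood.

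\subsection{Partition and Distortion Estimates}

\begin{proof}[Proof of Proposition~\ref{prop:est}]
By symmetry we consider only $\Delta_n^-$ and $\delta_n^+$, and we drop the indices of $\ell_1,b_1,k_2$. Write $\Delta_n^-=(-1+s_n,-1+s_{n-1})$. By (A0) we have $s_n\downarrow0$, and by (A1)
\[
|\Delta_n^-|=s_{n-1}-s_n\sim bs_n^{1+\ell}.
\]
If $\ell>0$, then $s_n^{-\ell}-s_{n-1}^{-\ell}\to\ell b$, so $s_n\sim(\ell bn)^{-1/\ell}$. If $\ell=0$, then $s_{n-1}/s_n\to1+b$. Near $s=0$ we have $(g_+^{-1})'(-1+s)\approx s^{1/k-1}$. So in both cases
\[
|Y_n^+|\approx|Y_{n+1}^+|\approx s_n^{1/k},\qquad |\delta_{n+1}^+|\approx s_n^{1/k+\ell}.
\]
This gives (a) and (b).

For an interval $J$ let $d(J)=|J|\sup_J|g''/g'|$. By (A1) and the estimates above, $d(\delta_n^+)$ is bounded, while $d(\Delta_n^-)$, $n\geq1$, is $O(n^{-2})$ if $\ell>0$ and exponentially small if $\ell=0$. Hence $\sum_{j<n}d(g^j\delta_n^+)$ is bounded in $n$. So the maps $g^{n-j}:g^j\delta_n^+\to\Delta_0^-$ have uniformly bounded distortion, which gives
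\[
|g^jx-g^jy|\lesssim|g^j\delta_n^+|\,|Fx-Fy|\qquad\text{for }x,y\in\delta_n^+ .
\]
By the chain rule, $|\log F'(x)-\log F'(y)|\lesssim\sum_{j<n}d(g^j\delta_n^+)\,|Fx-Fy|$. This proves (c).
\end{proof}

\subsection{Expansion Estimates}

Let $R$ be the first return map to $Y_N$, defined on the points which return. Each branch of $R$ is onto $Y_N^-$ or $Y_N^+$. By the \emph{rescaled metric} we mean the one obtained by scaling each of these two intervals to length $1$.

\begin{lem}\label{lem:R}
If $N$ is large, then $R$ has derivative at least $2$ in the rescaled metric, and the branches of all its iterates have uniformly bounded distortion.
\end{lem}

\begin{proof}
Call $J$ an \emph{$N$-entry interval of order $r\ge0$} if each of $J,FJ,\dots,F^{r-1}J$ lies in some $\delta_n^\pm$ with $n\le N$, and $F^rJ$ equals $Y_N^-$ or $Y_N^+$. Every point whose $F$-orbit meets $Y_N$ lies in such an interval, and $r$ is its first entry time. The intervals $J,\dots,F^rJ$ have different entry times, so they are disjoint and have total length at most $2$. By Proposition~\ref{prop:est}(c), the distortion of $F^r$ on $J$ is at most $D=e^{2C}$, independently of $N$.

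Let $\eps_N$ be the supremum of the lengths of the $N$-entry intervals. An $(N+1)$-entry interval $J'$ is contained in an $N$-entry interval $J$, of order $r$ say. The image $F^rJ'$ lies in one of the two pieces $\delta_{N+1}^\pm$, $Y_{N+1}^\pm$ of $F^rJ$ and misses the other. By Proposition~\ref{prop:est}(b),
\[
\eps_{N+1}\le\Big(1-\frac c{D(N+1)}\Big)\eps_N ,
\]
so $\eps_N\to0$.

A branch of $R$ has the form $F^r\circ F$ on $\delta_n^\pm\cap F^{-1}J$, where $n>N$ and $J$ is an $N$-entry interval of order $r$. There $F'\gtrsim1/|\delta_n^\pm|\ge1/|Y_N^\pm|$, and on $J$ we have $(F^r)'\ge|F^rJ|/(D\eps_N)$. So the rescaled derivative of $R$ is $\gtrsim1/\eps_N$, with a constant independent of $N$. Fix $N$ so that it is at least $2$.

For $x,y$ in this branch and $0\le j\le r$ we have $|F^{j+1}x-F^{j+1}y|\le D|F^jJ|\,|Rx-Ry|/|F^rJ|$. Summing over $j$ gives $|\log R'(x)-\log R'(y)|\le C_N|Rx-Ry|$. Together with the expansion, this bounds the distortion of all iterates by a geometric series.
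\end{proof}

We use Ma\~n\'e's theorem in the following form \cite{Man85}, \cite[III.5]{MvS93}. Let $\Omega$ be a compact forward invariant set of a $C^2$ interval map $\tilde g$. If $\Omega$ contains no critical point and all its periodic points are hyperbolic repelling, then $|(\tilde g^p)'|>2$ on $\Omega$ for some $p$.

\begin{proof}[Proof of Proposition~\ref{prop:exp}]
Fix $N$ as in Lemma~\ref{lem:R}.

(a) Let $Z$ be the closure of the union of the $\delta_n^\pm$ and $\Delta_n^\pm$ with $1\le n\le N$. It is a compact subset of $(-1,0)\cup(0,1)$, so $g$ agrees near $Z$ with a $C^2$ map of $I$. By (R) and Ma\~n\'e's theorem, $(g^p)'>2$ on $\bigcap_{n\ge0}g^{-n}Z$ for some $p$. By compactness the same holds on $\bigcap_{n\le q}g^{-n}Z$ for some $q\ge p$. Since $\inf_Zg'>0$, derivatives grow at a uniform exponential rate along all orbit segments contained in $Z$.

We also have $\inf F'>0$, by Proposition~\ref{prop:est}(c). So there are $c>0$ and $\lambda_0>1$ such that
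\begin{equation}\label{eq:mane}
(F^r)'(x)\ge c\lambda_0^r\qquad\text{whenever }Fx,\dots,F^{r-1}x\notin Y_N .
\end{equation}
A return to $Y_N$ which takes $r$ iterates of $F$ therefore has rescaled derivative at least $\max\{2,c'\lambda_0^r\}$, for some $c'>0$. This is at least $\lambda^r$ for all $r$ if $\lambda\in(1,\lambda_0)$ is close enough to $1$. Now cut an arbitrary $F$-orbit segment at its visits to $Y_N$. Apply the last bound to the complete returns, and \eqref{eq:mane} to the first and last pieces. The rescaling factors telescope, and (a) follows.

(b) Let $h$ be the density. By Poincar\'e recurrence, $R$ is defined almost everywhere on $Y_N$, and $h|_{Y_N}$ is fixed by the transfer operator $\mathcal L$ of $R$ with respect to Lebesgue measure. Let $h_n$ be obtained by averaging $h$ over each branch domain of $R^n$. These intervals shrink uniformly, so $h_n\to h$ in $L^1(Y_N)$, and hence $\mathcal L^nh_n\to h$ in $L^1(Y_N)$.

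On each of $Y_N^\pm$, the function $\mathcal L^nh_n$ is a non-negative combination of derivatives of inverse branches of $R^n$. By Lemma~\ref{lem:R}, its supremum there is at most a fixed multiple of its infimum. This property passes to the limit. As $Y_N^-$ has positive measure, $h$ is essentially bounded away from $0$ on it. Finally, $g^{N+2}$ maps $Y_N^-$ diffeomorphically onto $(-1,1)$, and (b) follows from invariance.
\end{proof}

\section{Statistical Properties}\label{sec:stat}

Throughout this section $g\in\GG$. We prove Proposition~\ref{prop:char} in Section~\ref{sec:char}, and Propositions~\ref{prop:size} and~\ref{prop:real} in Section~\ref{sec:obs}.

\subsection{Characteristic Function Estimates}\label{sec:char}

We subtract from $t\varphi$ a constant $c$, chosen so that the leading eigenvalue of the twisted transfer operator of $G$ is \emph{real}. The characteristic functions then satisfy an approximate linear recursion in which the errors do not accumulate.

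\subsubsection{The leading eigenvalue}

Let $\nu\in(0,1]$ be a H\"older exponent of $\varphi$, and let $\Phi=S_\tau\varphi=\Psi+\Psi\circ F$ on $\Delta$. Denote by $\psi_a:\Delta\to a$ the inverse branches of $G$, where $a$ runs over the intervals $\delta_{i,j}$. Then $Lv=\sum_ap_a\cdot v\circ\psi_a$. By Proposition~\ref{prop:est}(c), the $\psi_a$ are uniformly Lipschitz and
\begin{equation}\label{eq:branch}
\|p_a\|_{C^\nu}\lesssim|a|,\qquad \|\Phi\circ\psi_a\|_{C^\nu}\lesssim\tau(a).
\end{equation}
For real $t,c$ let $L_{t,c}v=L(e^{i(t\Phi-c\tau)}v)$. Since $\sum_a|a|\tau(a)<\infty$, these operators on $C^\nu(\Delta)$ depend continuously on $(t,c)$, and $\|L_{t,c}-L\|\lesssim|t|+|c|$. By perturbation theory, for small $(t,c)$ there are a continuous eigenvalue $\Lambda=\Lambda(t,c)$ near $1$ and an eigenfunction $\xi$ with
\[
\int\xi\,d\hat\mu=1,\qquad \|\xi-1\|_{C^\nu}\lesssim|t|+|c| .
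\]
Also $|\Lambda|\le1$, because $L_{t,c}$ does not increase $L^1$ norms. Integrating the eigenvalue equation gives
\begin{equation}\label{eq:eig}
m_0(\Lambda-1)=\int_\Delta(e^{it\Phi}-1)\,d\mu+\int_\Delta e^{it\Phi}(e^{-ic\tau}-1)\,d\mu+\int_\Delta(e^{i(t\Phi-c\tau)}-1)(\xi-1)\,d\mu .
\end{equation}
By \eqref{eq:push} and \eqref{eq:ij}, the first term equals
\[
\kappa(t)+\int_\Delta(e^{it\Psi}-1)(e^{it\Psi\circ F}-1)\,d\mu=\kappa(t)+O(t^2).
\]
The second term is $-ic+o(c)$ as $(t,c)\to0$, by dominated convergence and $\int_\Delta\tau\,d\mu=1$. The third is $O(t^2+c^2)$. Hence
\begin{equation}\label{eq:eig2}
m_0(\Lambda-1)=\kappa(t)-ic+o(c)+O(t^2).
\end{equation}
As $\kappa(t)=o(t)$, the imaginary parts of $\Lambda(t,t)$ and $\Lambda(t,-t)$ have opposite signs for small $t\neq0$. We can therefore choose $c=c(t)$ with $|c|<|t|$ such that $\Lambda$ is real. With this choice put
\[
\eps=m_0(1-\Lambda)\in[0,1),\qquad z(t)=ic-\eps .
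\]
Since $|c|\le|z|$, equation \eqref{eq:eig2} reads $z=\kappa+o(z)+O(t^2)$. This is the second statement in \eqref{eq:unif}.

\subsubsection{Return to the original map}

Here $o(1)$ denotes a quantity which tends to $0$ as $t\to0$, \emph{uniformly in $n$}. Let
\[
E_n=e^{i(tS_n\varphi-cn)},\qquad u_n=\int_\Delta\xi\sum_{j<\tau}E_{n+j}\,d\mu .
\]
We have $E_{n+j}=E_j\cdot E_n\circ g^j$ and $L(E_\tau\xi)=\Lambda\xi$. So the sum telescopes to give the exact identity
\begin{equation}\label{eq:tele}
u_{n+1}-u_n=\int_\Delta\xi\,(E_\tau\cdot E_n\circ G-E_n)\,d\mu=(\Lambda-1)\int_\Delta\xi E_n\,d\mu .
\end{equation}
We compare both $u_n$ and the last integral with $\int E_n\,d\mu$. By \eqref{eq:kac} and dominated convergence,
\begin{equation}\label{eq:un}
\Big|u_n-\int E_n\,d\mu\Big|\le\int_\Delta\sum_{j<\tau}|\xi E_j-1|\,d\mu=o(1).
\end{equation}
For the last integral we use the averaging argument familiar from Eagleson's theorem \cite{Eag76}. Since $|E_n\circ g^j-E_n|\le2j|t|\|\varphi\|_\infty$ and $\mu$ is invariant, for every $k\ge1$ we have
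\[
\Big|\int_\Delta E_n\,d\mu-m_0\int E_n\,d\mu\Big|\le\Big\|\frac1k\sum_{j<k}1_\Delta\circ g^j-m_0\Big\|_{L^1(\mu)}+2k|t|\|\varphi\|_\infty .
\]
By the ergodic theorem the left side is $o(1)$. As $\xi\to1$ uniformly, \eqref{eq:tele} and \eqref{eq:un} give
\[
u_{n+1}=(1-\eps)u_n+\eps\cdot o(1),\qquad u_0=1+o(1).
\]
Since $\sum_{j<n}\eps(1-\eps)^j\le1$, we conclude that $u_n=(1-\eps)^n+o(1)=e^{-n\eps}+o(1)$. Using \eqref{eq:un} again, $\widehat S_n(t)=e^{icn}\int E_n\,d\mu=e^{nz(t)}+o(1)$. This is the first statement in \eqref{eq:unif}.

\subsubsection{The square integrable case}

Let $\Psi\in L^2$. Then $\Phi\in L^2$, and $\kappa$, $z$, $c$ and $\Lambda-1$ are all $O(t^2)$. By \eqref{eq:branch}, $L\Phi$ belongs to $C^\nu$. It has mean zero, so $\chi=\sum_{k\ge1}L^k\Phi$ converges in $C^\nu$. Dominated convergence in the sum over branches gives, in $C^\nu$,
\[
(1-L)(\xi-1)=(L_{t,c}-L)\xi-(\Lambda-1)\xi=itL\Phi+o(t).
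\]
Hence $\xi-1=it\chi+o(t)$. Substituting in \eqref{eq:eig} yields $z(t)=-\sigma^2t^2/2+o(t^2)$, with
\[
\sigma^2=\int_\Delta(\Phi^2+2\Phi\chi)\,d\mu=\int_\Delta(\Phi+\chi-\chi\circ G)^2\,d\mu .
\]
The last equality uses $L(\Phi+\chi)=\chi$. If $\sigma=0$, then $\Phi=\chi\circ G-\chi$. In that case extend $\chi$ to $I$ by $\chi(x)=\chi(g^rx)-S_r\varphi(x)$, where $r\geq0$ is the first entry time of $x$ to $\Delta$. Then $\varphi=\chi\circ g-\chi$ almost everywhere. This completes the proof of Proposition~\ref{prop:char}.\qed

\subsection{Estimates for the Induced Observables}\label{sec:obs}

We work on $\Delta_0^+$, the other side being symmetric, and write $\ell,k,a,b,\nu$ for $\ell_1,k_2,a_2,b_1,\nu_1$.

\begin{proof}[Proof of Proposition~\ref{prop:size}]
For $y\in\Delta_0^-$ let $v_j(y)=\varphi(g_-^{-j}y)$, and note that $g_-^{-j}y\in\Delta_j^-$. For $x\in\delta_n^+$,
\begin{equation}\label{eq:Psi}
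\Psi(x)=\varphi(x)+\sum_{j=1}^{n-1}v_j(Fx).
\end{equation}
By Proposition~\ref{prop:est}(a), $n\lesssim\log(2/x)$ if $\ell=0$, and $\ell bn\sim(ax^k)^{-\ell}$ if $\ell>0$.

In (a), put $\theta=\max\{\theta_0,\theta_1\}$. If $\beta_1<\theta$, then $n=o(x^{-\theta})$ and $d_1=0$, so (a) and (b) are immediate. Let $\beta_1\ge\theta$, and suppose that $\varphi(-1+s)=(c_1+o(1))s^{\ell-\theta/k}$. Then $v_j=(c_1+o(1))(\ell bj)^{\theta/\beta_1-1}$ uniformly, so
\[
\Psi(x)=(c_1+o(1))\frac k{b\theta}(\ell bn)^{\theta/\beta_1}=(d_1+o(1))x^{-\theta}.
\]
This proves (b). In the setting of (a), either $\beta_1=\theta$, or $\varphi(-1)=0$ and $\nu\ge\ell-\theta/k$. In both cases $|\varphi(-1+s)|\le\|\varphi\|s^{\ell-\theta/k}$, and the same summation proves (a).

For (c) we may assume $\ell>0$. Otherwise $\Psi\in L^2(\Delta_0^+)$ and the first integral in \eqref{eq:test} is finite. By \eqref{eq:Psi}, Proposition~\ref{prop:est}(a) and bounded distortion, $\Psi\in L^2(\Delta_0^+)$ if and only if $I_1<\infty$, and the first integral in \eqref{eq:test} is finite if and only if $I_2<\infty$, where
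\[
I_1=\int_{\Delta_0^-}\sum_nn^{-1-1/\beta_1}\Big(\sum_{j=1}^{n-1}v_j\Big)^2dy,\qquad
I_2=\int_{\Delta_0^-}\sum_nn^{1-1/\beta_1}v_n^2\,dy .
\]
The Cauchy--Schwarz inequality and $\sum_{n>j}n^{-1/\beta_1}\lesssim j^{1-1/\beta_1}$ give $I_1\lesssim I_2$. Suppose now that $\varphi$ is monotone near $-1$. Then either $v_j\to\varphi(-1)\ne0$, or from some index on the $v_j$ have constant sign and decreasing modulus. In both cases $n|v_n|\lesssim1+|\sum_{j=1}^{n-1}v_j|$, so $I_2\lesssim1+I_1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:real}]
Let $\chi=f\circ g_+^{-1}$. This function vanishes on $\Delta_1^-$ and to the right of it. Write $y=-1+s$ and $x=g_+^{-1}(y)$. By (A1), on the support of $\chi$ we have $x\approx s^{1/k}$, $|dx/ds|\lesssim x/s$ and $|d^2x/ds^2|\lesssim x/s^2$. Since $\theta_1/k=\ell-\nu$, it follows that
\[
|\chi^{(r)}(y)|\lesssim\|f\|_*\,s^{\nu-\ell-r},\qquad r=0,1,2 .
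\]
Define $\tilde\varphi=\chi-\chi\circ g$ on $(-1,0)$ and $\tilde\varphi=0$ elsewhere. It vanishes on $\Delta_0^-$. By (A1), $g(y)-y\lesssim s^{1+\ell}$ and $|g'(y)-1|\lesssim s^\ell$. So the mean value theorem gives $|\tilde\varphi(y)|\lesssim\|f\|_*s^\nu$ and
\[
|\tilde\varphi'(y)|\le|\chi'(y)-\chi'(gy)|+|\chi'(gy)|\,|g'(y)-1|\lesssim\|f\|_*s^{\nu-1}.
\]
Thus $\tilde\varphi$ is $\nu$-H\"older, with $\|\tilde\varphi\|\lesssim\|f\|_*$.

For $x\in\delta_n^+$ the Birkhoff sum telescopes:
\[
S_n\tilde\varphi(x)=\chi(gx)-\chi(g^nx)=f(x).
\]
For $x\in\delta_n^-$ it is zero. Fix a smooth function $\zeta$ supported in $\Delta_0^-$ with $\int\zeta\,d\mu=1$, and put $\varphi_f=\tilde\varphi-\zeta\int\tilde\varphi\,d\mu$. This correction makes the mean zero and changes $\Psi$ by a bounded function, so $\varphi_f$ has all the required properties.
\end{proof}

\begin{thebibliography}{CHMV10}
\small
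\bibitem[AD01]{AD01} J. Aaronson and M. Denker. Local limit theorems for partial sums of stationary sequences generated by Gibbs--Markov maps. \emph{Stoch. Dyn.} 1 (2001), 193--237.
\bibitem[CHT21]{CHT21} D. Coates, M. Holland and D. Terhesiu. Limit theorems for wobbly interval intermittent maps. \emph{Studia Math.} (2021). arXiv:1910.03464.
\bibitem[CL24]{CL24} D. Coates and S. Luzzatto. Persistent non-statistical dynamics in one-dimensional maps. \emph{Comm. Math. Phys.} 405 (2024).
\bibitem[CLM23]{CLM23} D. Coates, S. Luzzatto and M. Muhammad. Doubly intermittent full branch maps with critical points and singularities. \emph{Comm. Math. Phys.} 402 (2023). arXiv:2209.12725.
\bibitem[CHMV10]{CHMV10} G. Cristadoro, N. Haydn, P. Marie and S. Vaienti. Statistical properties of intermittent maps with unbounded derivative. \emph{Nonlinearity} 23 (2010). arXiv:0812.0555.
\bibitem[Eag76]{Eag76} G. K. Eagleson. Some simple conditions for limit theorems to be mixing. \emph{Teor. Veroyatnost. i Primenen.} 21 (1976).
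\bibitem[Fel71]{Fel71} W. Feller. \emph{An Introduction to Probability Theory and Its Applications}, Vol. II, 2nd ed. Wiley, 1971.
\bibitem[Gou04]{Gou04} S. Gou\"ezel. Central limit theorem and stable laws for intermittent maps. \emph{Probab. Theory Related Fields} 128 (2004), 82--122.
\bibitem[Gou10]{Gou10} S. Gou\"ezel. Characterization of weak convergence of Birkhoff sums for Gibbs--Markov maps. \emph{Israel J. Math.} 180 (2010), 1--41.
\bibitem[LSV99]{LSV99} C. Liverani, B. Saussol and S. Vaienti. A probabilistic approach to intermittency. \emph{Ergodic Theory Dynam. Systems} 19 (1999), 671--685.
\bibitem[LR26]{LR26} S. Luzzatto and R. Rizwanullah. Doubly intermittent singular skew products. arXiv:2611.31490.
\bibitem[Ma\~n85]{Man85} R. Ma\~n\'e. Hyperbolicity, sinks and measure in one dimensional dynamics. \emph{Comm. Math. Phys.} 100 (1985), 495--524. Erratum, 112 (1987).
\bibitem[MPT26]{MPT26} I. Melbourne, F. P\`ene and D. Terhesiu. Multivariate stable mixing local limit theorem for intermittent diffeomorphisms and flows. arXiv:2610.15720.
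\bibitem[MZ15]{MZ15} I. Melbourne and R. Zweim\"uller. Weak convergence to stable L\'evy processes for nonuniformly hyperbolic dynamical systems. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 51 (2015), 545--556.
\bibitem[MvS93]{MvS93} W. de Melo and S. van Strien. \emph{One-Dimensional Dynamics}. Springer, 1993.
\bibitem[MS22]{MS22} M. Mubarak and T. I. Schindler. Doubly intermittent maps with critical points, unbounded derivatives and regularly varying tail. arXiv:2211.15648.
\bibitem[Pik91]{Pik91} A. S. Pikovsky. Statistical properties of dynamically generated anomalous diffusion. \emph{Phys. Rev. A} 43 (1991).
\bibitem[Vol90]{Vol90} D. Voln\'y. On limit theorems and category for dynamical systems. \emph{Yokohama Math. J.} 38 (1990), 29--35.
\end{thebibliography}

\end{document}
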